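# AVERAGE OPTIMALITY OF THRESHOLD POLICIES FOR THE SLOW SERVER PROBLEM WITH FOUR HETEROGENEOUS SERVERS

Claude

*Autonomous unpublished manuscript*

This paper concerns a single queue with Poisson arrivals and $K$ nonpreemptive exponential servers of different speeds. The criterion is the long-run average number of jobs. Lin and Kumar proved in 1984 that a threshold policy is optimal for two servers, and the same has been conjectured for every $K$. We prove the conjecture for *four* servers, with *arbitrary* service rates and at *every* stable load. We first show, for any number of servers, that the optimal decision has threshold form whenever at most one slow server is busy, and we bound the rate at which the loss from a premature assignment decreases. For four servers we then obtain the remaining thresholds by comparing this rate with that of the marginal cost of a job. The proofs apply a *maximum principle* to the average optimality equation, and they do not require the value function to be convex or supermodular.

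*AMS subject classifications.* 90C40, 60K25, 90B22.

*Key words and phrases.* Slow server problem, average cost, optimality inequality, threshold policy, maximum principle.

**1. Introduction.** When one queue feeds servers of different speeds, it may pay to leave a slow server idle and keep a job waiting for a faster one. The *slow server problem* asks when to do so. The conjectured answer is a *threshold policy*: a job goes to the fastest idle server if and only if the queue exceeds a level determined by the set of busy servers.

For *two* servers this was proved by Lin and Kumar [5] using policy iteration, by Walrand [12] using coupling, and by Koole [3] using value iteration. For *more* servers, Rosberg and Makowski [8] treated small arrival rates, and Weber [14] showed that a threshold may depend on the states of the slower servers. See also [2] for partial results and [10] for a numerical study. General proofs were proposed in [6, 9], but de Véricourt and Zhou [1] showed that they are incomplete, and Koole [4] posed the problem again in 2022. Recently Wang, Ameen, Chen, Hong, Nichols and Zurek [13] settled the case of one fast and *two identical* slow servers, for both discounted and average costs. They propagate six linear inequalities through value iteration.

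Here we prove the average-cost conjecture for up to *four* servers, assuming only stability. For an *arbitrary* number of servers, we prove it in all states with at most one busy slow server. The full conjecture for $K\ge5$ is not settled.

Our argument works at the fixed point of the dynamic program. The optimality inequality for waiting holds in every state, and it is an equality wherever waiting is optimal. Subtracting it for two sets of busy servers therefore gives an inequality in one direction where the smaller set waits, and in the other direction where the larger set waits. These two inequalities control the extrema of the difference of the two values. They also show that the loss from a premature assignment falls at least as fast, in ratio, as the marginal cost of a job can fall. This comparison takes the place of convexity.

Section 2 describes the model, and Section 3 collects the preliminary facts. The main results are proved in Section 4 and illustrated in Section 5. Section 6 explains what remains open.

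## 2. The optimal control problem.

NOTATION. We write $Y+k$ and $Y-k$ for adding and removing an element of a set. Small sets are written as strings, so that $2l$ means $\{2,l\}$. For a sequence $u$, let $\nabla u(n):=u(n)-u(n-1)$.

The model consists of the following data.

• Jobs arrive in a Poisson stream of rate $\lambda>0$ and wait in an unlimited buffer.

• There are $K\ge3$ exponential servers with rates $\mu_1\ge\cdots\ge\mu_K>0$. Put $M_i:=\mu_1+\cdots+\mu_i$. We assume throughout that $\lambda<M_K$.

• A *state* is a pair $(n,S)$, where $n$ is the total number of jobs and $S$ is the set of busy servers, $|S|\le n$.

• An *action* assigns waiting jobs to idle servers. It replaces $S$ by a set $S'\supseteq S$ with $|S'|\le n$. Service cannot be interrupted.

A policy $\pi$ is any nonanticipating, possibly randomized, rule for making assignments. If $N_t$ is the number of jobs at time $t$, the average cost from the state $s$ is

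$$J(s,\pi):=\limsup_{T\to\infty}\frac1T\,E_s^\pi\int_0^T N_t\,dt .$$

A policy is *average optimal* if it minimizes $J(s,\cdot)$ for every $s$.

The servers in $F:=\{2,\dots,K\}$ are called *slow*. For $Y\subsetneq F$, let $j(Y):=\min(F\setminus Y)$.

DEFINITION 2.1 (Threshold policies). Given numbers $T_Y$, $Y\subsetneq F$, the associated *threshold policy* repeats the following step, initially and after each event, as long as a job is waiting and a server is idle.

(1) If server 1 is idle, assign a job to it.

(2) Otherwise, let $Y$ be the set of busy slow servers. Assign a job to $j(Y)$ if $n\ge T_Y$, and make no further assignment if $n<T_Y$.

In case (2) the queue length is $n-|Y|-1$, so this is also a threshold rule in the queue length.

**3. Preliminaries.** The first lemma is standard. It combines the vanishing discount method [11] with couplings of the kind used in [12]; see also [2, 9] for the preference for faster servers.

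LEMMA 3.1. *There exist a constant $g$ and a function $V$ such that the following hold whenever the states involved exist.*

(a) *$0\le V(n,S)\le C(1+n^2)$ for some $C$, and $g\le J(s,\pi)$ for all $s$ and $\pi$.*

(b) *$V(n+1,S)\ge V(n,S)+1/\mu_1$, and $V(n+1,S+k)\ge V(n,S)+1/\mu_k$ for $k\notin S$.*

(c) *$V(n,S)\le V(n,S+i)\le V(n,S+k)$ for $i\le k$ outside $S$, and $V(n,S+1)=V(n,S)$.*

(d) *We have*

$$n-g+\lambda[V(n+1,S)-V(n,S)]-\sum_{k\in S}\mu_k[V(n,S)-V(n-1,S-k)]\ge0. \tag{3.1}$$

*Moreover, for each $(n,S)$ there is $S'\supseteq S$ such that $V(n,S')=V(n,S)$ and (3.1) is an equality at $(n,S')$.*

PROOF. For $\alpha>0$, the optimal $\alpha$-discounted cost $V_\alpha$ grows linearly in $n$ and satisfies the optimality equation (see [7])

$$V_\alpha(n,S)=\min_{S'\supseteq S,\ |S'|\le n}\frac{n+\lambda V_\alpha(n+1,S')+\sum_{k\in S'}\mu_kV_\alpha(n-1,S'-k)}{\alpha+\lambda+\sum_{k\in S'}\mu_k}. \tag{3.2}$$

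In particular, $V_\alpha$ is nondecreasing in $S$. By the Dynkin formula, nothing is gained by acting between events.

A system with one job fewer can copy an optimal policy of the larger system, treating the missing job as fictitious. This gives (b) for $V_\alpha$, with $1/(\alpha+\mu_1)$ and $1/(\alpha+\mu_k)$ as the constants.

Next, let a system at $(n,S+i)$ copy an optimally controlled system at $(n,S+k)$, where $i<k$. Couple them so that a completion at $k$ in the second system forces one at $i$ in the first. If the second assigns a job to $i$, let the first assign one to $k$. The costs agree until either the states coincide or $i$ completes alone, in which case (b) applies. Hence $V_\alpha(n,S+i)\le V_\alpha(n,S+k)$.

Now let a system at $(n,S+1)$ copy an optimally controlled system at $(n,S)$. Stop when the second uses server 1, when it gives its last waiting job to another server, or when server 1 completes. In the first case the states coincide, in the second the preceding paragraph applies, and in the third (b) applies. Thus (c) holds for $V_\alpha$.

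The function $h_\alpha:=V_\alpha-V_\alpha(0,\emptyset)$ is nonnegative. It is at most the expected cost of emptying the system under a nonidling policy, which is $O(1+n^2)$ because $\lambda<M_K$. Also, $\alpha V_\alpha(0,\emptyset)=\lambda h_\alpha(1,\emptyset)$. Choose a sequence $\alpha\downarrow0$ along which $h_\alpha\to V$ pointwise and $\alpha V_\alpha(0,\emptyset)\to g$. Then (b) and (c) follow, and (3.2) gives (d) because each state has finitely many actions. Finally, $\alpha V_\alpha(s)\to g$ for every $s$, so the Abelian theorem gives $g\le J(s,\pi)$. □

By (c), only the slow servers need to be recorded. From now on $Y$ and $Y'$ are subsets of $F$. We use the boundary convention

$$V(|Y|-1,Y):=V(|Y|,Y),$$

and define

$$\begin{aligned}
\Delta(n,Y)&:=V(n+1,Y)-V(n,Y), & \gamma(n)&:=\Delta(n,\emptyset),\\
r_Y(n)&:=V(n,Y)-V(n,\emptyset), & d_Y(n)&:=V(n,Y+j(Y))-V(n,Y).
\end{aligned}$$

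Thus $d_Y\ge0$ is the loss from assigning a job to the fastest idle slow server. We write $R:=d_\emptyset=r_2$. By (c), the set $I_p:=\{2,\dots,p+1\}$ has the smallest value among the sets of $p$ slow servers.

Applying (3.1) with server 1 busy whenever $n>|Y|$, we get, for $n\ge|Y|$,

$$H(n,Y):=n-g+\lambda\Delta(n,Y)-\mu_1\Delta(n-1,Y)-\sum_{k\in Y}\mu_k[V(n,Y)-V(n-1,Y-k)]\ge0. \tag{3.3}$$

Moreover, for each $(n,Y)$ there is $Y'\supseteq Y$ such that

$$V(n,Y')=V(n,Y),\qquad H(n,Y')=0,\qquad\text{and either } Y'=Y\text{ or }n>|Y'|. \tag{3.4}$$

If $Y'\ne Y$ in (3.4), then $d_Y(n)=0$ by Lemma 3.1(c). Consequently,

$$H(n,Y)=0\quad\text{if } Y=F,\ \text{ or } n\le|Y|+1,\ \text{ or } d_Y(n)>0. \tag{3.5}$$

Let $Lu(n):=\lambda\nabla u(n+1)-\mu_1\nabla u(n)$. For $Y\subsetneq Y'$, $D:=V(\cdot,Y')-V(\cdot,Y)$ and $n\ge|Y'|$, subtraction in (3.3) gives our basic identity:

$$\begin{aligned}
H(n,Y')-H(n,Y)={}&LD(n)+\sum_{k\in Y}\mu_k\big[V(n-1,Y'-k)-V(n-1,Y-k)-D(n)\big]\\
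&-\sum_{k\in Y'\setminus Y}\mu_k\big[V(n,Y')-V(n-1,Y'-k)\big].
\end{aligned} \tag{3.6}$$

At the lowest level, the boundary convention says that

$$D(n-1)-D(n)=\Delta(n-1,Y)\qquad\text{for } n=|Y'|. \tag{3.7}$$

Finally, put $z_1:=\min\{1,\mu_1/\lambda\}$ and $z_2:=\min\{1,M_2/\lambda\}$.

LEMMA 3.2. *Let $u\ge0$ vanish for large $n$, let $m>0$, and put $z:=\min\{1,m/\lambda\}$. Suppose that $\lambda\nabla u(n+1)\ge m\nabla u(n)$ whenever $n\ge n_0$ and $u(n)>0$. Then $u(n)\le zu(n-1)$ for all $n\ge n_0$.*

PROOF. We have the identity

$$\lambda\nabla u(n+1)-m\nabla u(n)=\lambda[u(n+1)-zu(n)]-\frac mz[u(n)-zu(n-1)]. \tag{3.8}$$

If $u(n)>zu(n-1)$ for some $n\ge n_0$, the same therefore holds at all later indices. Then $u$ cannot vanish for large $n$. □

The next lemma gives the first threshold. It is an analytic version of Walrand's argument [12].

LEMMA 3.3. (a) *All the functions $r_Y$ and $d_Y$ vanish for large $n$.*

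(b) *If $P=I_p$ with $p\ge1$, then $\nabla r_P(n)\le0$ for $n\ge p$.*

(c) *$R(n)\le z_1R(n-1)$ for $n\ge1$. With $a:=\min\{n\ge1:R(n)=0\}$, we have*

$$LR(n)\ge\mu_2[R(n)+\gamma(n-1)]\qquad\text{for }1\le n<a. \tag{3.9}$$

PROOF. Suppose that $n\ge p$ and $r_P(n)>0$. Let $Y$ be the largest of the sets $I_0=\emptyset,\dots,I_{p-1}$ with $r_Y(n)=0$. Then $d_Y(n)>0$, so $H(n,Y)=0$.

Apply (3.6) with $Y'=P$. Here $D(n)=r_P(n)$ and $D(n\pm1)\le r_P(n\pm1)$. Each bracket in the first sum is at most $-\nabla r_P(n)$. Each bracket in the second is at least $\Delta(n-1,P)=\nabla r_P(n)+\gamma(n-1)$. Since $\gamma(n-1)\ge1/\mu_1$,

$$\lambda\nabla r_P(n+1)-M_{p+1}\nabla r_P(n)\ge\mu_K/\mu_1. \tag{3.10}$$

Take $P=F$. If $r_F(n)>0$ and $\nabla r_F(n)\ge0$, then (3.10) and $M_K>\lambda$ force exponential growth, contrary to Lemma 3.1(a). Hence $r_F$ is nonincreasing. By (3.10), it then falls by a fixed amount at each level where it is positive, so it vanishes eventually. All $r_Y$ and $d_Y$ are bounded by $r_F$ for $n\ge K$, which proves (a).

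Part (b) follows from (3.10) and Lemma 3.2. If $R(n)>0$, then $H(n,\emptyset)=0$, and (3.6) gives the inequality in (3.9). Lemma 3.2 now yields (c). □

Since $H(x,\emptyset)=0$ for $0\le x<a$, we have

$$\lambda\gamma(x)=g-x+\mu_1\gamma(x-1),\qquad 0\le x<a, \tag{3.11}$$

where $\gamma(-1)=0$. Let $\delta_Y(x):=\Delta(x+|Y|,Y)$. This is the marginal cost of a job when $x$ jobs are in the queue or at server 1. By (3.3), with $n=x+|Y|$,

$$\lambda\delta_Y(x)\ge g-x+\mu_1\delta_Y(x-1)+\sum_{k\in Y}\Big(\mu_k[V(n,Y)-V(n-1,Y-k)]-1\Big). \tag{3.12}$$

Equality holds at $x=0$, and each summand is nonnegative by Lemma 3.1(b).

LEMMA 3.4. (a) *$\delta_Y(x)\ge\gamma(x)$ for all $Y$ and $0\le x<a$.*

(b) *$\nabla\gamma$ is nonnegative and nonincreasing on $\{0,\dots,a-1\}$. Moreover, $R(n-1)-R(n)\le\nabla\gamma(n-1)$ for $2\le n\le a$.*

(c) *For $1\le x<a$ we have $\delta_Y(x)\ge z_1\delta_Y(x-1)$. If $2\in Y$, this holds with $z_2$ in place of $z_1$.*

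PROOF. (a) This follows from (3.11) and (3.12) by induction on $x$.

(b) We may assume that $a\ge2$. Since $R(a)=0$,

$$\gamma(a-1)=V(a,2)-V(a-1,\emptyset)\ge\max\{1/\mu_2,\ \delta_2(a-2)\}. \tag{3.13}$$

Thus $\nabla\gamma(a-1)\ge0$ by (a). By (3.11),

$$\lambda\nabla\gamma(x+1)=\mu_1\nabla\gamma(x)-1,\qquad0\le x\le a-2,$$

and nonnegativity follows by backward induction.

The same recursion shows that $\nabla\gamma$ is nonincreasing, provided that $\nabla\gamma(1)\le\nabla\gamma(0)=\gamma(0)$. This condition reads $(\mu_1-\lambda)\gamma(0)\le1$, which is trivial if $\lambda\ge\mu_1$. If $\lambda<\mu_1$, comparison with the policy that uses only server 1 gives $\lambda\gamma(0)=g\le\lambda/(\mu_1-\lambda)$, as required.

Finally, $R(n-1)-R(n)=\gamma(n-1)-\delta_2(n-2)\le\nabla\gamma(n-1)$ by (a).

(c) By (3.11), (3.12), (a) and (b),

$$\lambda\delta_Y(x)\ge\lambda\gamma(x-1)+\mu_1[\delta_Y(x-1)-\gamma(x-1)]\ge\min\{\lambda,\mu_1\}\,\delta_Y(x-1).$$

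It remains to treat $2\in Y$ and $\lambda>\mu_1$. Put $\theta:=\min\{1,(\lambda-\mu_1)/\mu_2\}$. By (3.11), (b) and (3.13),

$$g-x\ge g-(a-1)\ge(\lambda-\mu_1)\gamma(a-1)\ge\theta.$$

The summand with $k=2$ in (3.12) is nonnegative and at least $\mu_2\delta_Y(x-1)-1$. It is therefore at least $\theta[\mu_2\delta_Y(x-1)-1]$. Hence

$$\lambda\delta_Y(x)\ge(\mu_1+\theta\mu_2)\delta_Y(x-1)=\lambda z_2\delta_Y(x-1).\qquad\square$$

**4. The main results and proofs.** We begin with the states that have one busy slow server. The number of servers is still arbitrary.

THEOREM 4.1. (a) *$d_3(n)\ge R(n)$ for $n\ge2$, and $r_Y(n)\ge|Y|R(n)$ for all $Y$ and $n\ge|Y|$.*

(b) *$d_2(n)\le z_2d_2(n-1)$ for $n\ge3$.*

(c) *For $l\ge3$, we have $d_l(n)=0$ for $n>a$, and $d_l(n)\le z_1d_l(n-1)$ for $n\ge2$.*

PROOF. (a) Put $\sigma:=d_3-R$, so that $r_3=d_2-\sigma$. Apply (3.6) with $Y=2$ and $Y'=23$. By (3.5),

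$$\lambda\nabla d_2(n+1)-M_2\nabla d_2(n)\ge\mu_2\sigma(n-1)\qquad\text{if }n\ge2\text{ and }d_2(n)>0. \tag{4.1}$$

With $Y=\emptyset$ and $Y'=3$, (3.6) gives $Lr_3(n)>0$ for $1\le n<a$. So once $r_3$ increases, it keeps increasing up to level $a$. Hence there is $c\in\{1,\dots,a\}$ such that

$$\nabla r_3(n)\le0\ \text{ for }2\le n\le c,\qquad\nabla r_3(n)>0\ \text{ for }c<n\le a. \tag{4.2}$$

We treat the two ranges separately.

*Step 1.* We claim that $\sigma(n)\ge0$ and $\nabla d_2(n+1)\le0$ for all $n\ge c$.

For $n\ge a$ we have $\sigma(n)=d_3(n)\ge0$, and the second assertion follows from (4.1) and Lemma 3.2. Suppose that the claim holds at some $n$ with $c<n\le a$. By (4.2),

$$\sigma(n-1)>\sigma(n)-\nabla d_2(n)\ge-\nabla d_2(n).$$

If $d_2(n)=0$, then $\nabla d_2(n)\le0$. Otherwise (4.1) gives

$$-M_2\nabla d_2(n)\ge\mu_2\sigma(n-1)\ge-\mu_2\nabla d_2(n),$$

and again $\nabla d_2(n)\le0$. In both cases $\sigma(n-1)>0$, so the claim holds at $n-1$.

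*Step 2.* For $0\le p\le K-3$, let $E_p:=V(\cdot,I_{p+2})-V(\cdot,23)$; in particular, $E_0=0$. For $n\ge p+2$, define

$$w_0(n):=\sigma(n),\qquad w_p(n):=E_p(n)/p-R(n)\quad(p\ge1).$$

We show that all these numbers are nonnegative. This is clear for $n\ge a$. Suppose that their minimum $\omega$ is negative, and choose a minimizer $(p,n)$ with $p$ as large as possible. Then $n<a$.

Put $\varrho:=R+\omega$. This function is nonincreasing, and $\varrho(n)\ge0$ at the chosen $n$. Also, $d_3\ge\varrho$ and $E_i\ge i\varrho$ on the ranges just specified.

We first note that $H(n,I_{p+2})=0$. Otherwise (3.5) would give $p<K-3$, $n\ge p+3$ and

$$E_{p+1}(n)=E_p(n)=p\varrho(n)\le(p+1)\varrho(n).$$

Then $(p+1,n)$ would also be a minimizer.

Suppose that $p=0$. By Step 1, $n<c$, so $\Delta(n-1,3)\le\gamma(n-1)$ by (4.2). Apply (3.6) with $Y=3$ and $Y'=23$. Since $d_3(n)<R(n)\le R(n-1)$, we obtain

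$$\begin{aligned}
Ld_3(n)&\le\mu_2[d_3(n)+\Delta(n-1,3)]-\mu_3[R(n-1)-d_3(n)]\\
&<\mu_2[R(n)+\gamma(n-1)].
\end{aligned}$$

Thus $Lw_0(n)<0$ by (3.9).

Suppose that $p\ge1$, and apply (3.6) with $Y=23$ and $Y'=I_{p+2}$. For every $k\in Y'$ we have $V(n-1,Y'-k)\ge V(n-1,I_{p+1})$. Hence, for $k\in Y$,

$$V(n-1,Y'-k)-V(n-1,Y-k)\ge E_{p-1}(n-1)+d_3(n-1)\ge p\varrho(n)=E_p(n).$$

For $k\in Y'\setminus Y$, Lemma 3.3(b) with $P=23$ gives

$$V(n,Y')-V(n-1,Y'-k)\le E_p(n)+\Delta(n-1,23)-E_{p-1}(n-1)\le\varrho(n)+\gamma(n-1).$$

Therefore $LE_p(n)\le p\mu_2[\varrho(n)+\gamma(n-1)]$, and again $Lw_p(n)<0$ by (3.9).

On the other hand, $w_p(n+1)\ge w_p(n)$, and $w_p(n-1)\ge w_p(n)$ if $n>p+2$. The latter inequality also holds at $n=p+2$, under the boundary convention. Indeed, (3.7) and Lemma 3.4 give

$$w_0(1)-w_0(2)\ge\gamma(0)-\nabla\gamma(1)\ge0$$

when $p=0$. When $p\ge1$, they give

$$w_p(p+1)-w_p(p+2)\ge\frac{\gamma(p-1)}p-\nabla\gamma(p+1)\ge0,$$

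because $\gamma(p-1)=\sum_{i=0}^{p-1}\nabla\gamma(i)$. So $Lw_p(n)\ge0$, a contradiction.

We have proved that $d_3\ge R$ and $E_p\ge pR$. By Lemma 3.1(c), $d_2\ge d_3$. For $|Y|\ge2$ it follows that

$$r_Y\ge r_{I_{|Y|}}=R+d_2+E_{|Y|-2}\ge|Y|R.$$

The case $|Y|\le1$ is immediate from Lemma 3.1(c).

(b) This follows from (a), (4.1) and Lemma 3.2.

(c) The proof has three steps.

*Step 1.* We prove the inequality opposite to (3.9), including the level $n=a$:

$$LR(n)\le\mu_2[R(n)+\gamma(n-1)]\qquad\text{for }1\le n\le a. \tag{4.3}$$

If $n<a$, then either $n=1$ or $d_2(n)\ge R(n)>0$. Hence $H(n,2)=0$, and (4.3) follows from (3.6).

For $n=a$, take $Y'$ as in (3.4) for the pair $(a,2)$. Then $r_{Y'}(a)=0$, and (3.6) with $Y=\emptyset$ yields

$$\mu_1r_{Y'}(a-1)\le|Y'|\,\mu_2\gamma(a-1).$$

Either $Y'=2$, or $a-1\ge|Y'|$ and (a) applies. In both cases $r_{Y'}(a-1)\ge|Y'|R(a-1)$. Since $LR(a)=\mu_1R(a-1)$, this proves (4.3).

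*Step 2.* Fix $l\ge3$, and put $\kappa:=\delta_l(0)/\gamma(0)\ge1$. For $Y=l$, the sum in (3.12) equals $(\kappa-1)g$ at $x=0$. Its increments are $\mu_l[\delta_l(x)-\gamma(x)]$, which are nonnegative for $x<a$. Therefore

$$\lambda\delta_l(x)\ge\kappa(g-x)+\mu_1\delta_l(x-1),\qquad 0\le x<a.$$

Comparison with (3.11) gives

$$\delta_l(x)\ge\kappa\gamma(x),\qquad0\le x<a. \tag{4.4}$$

For $Y=l$, $Y'=2l$ and $n\ge2$, the identity (3.6) reads

$$\begin{gathered}
Ld_l(n)=q(n)+H(n,2l)-H(n,l),\\
q(n):=(\mu_2+\mu_l)d_l(n)+\mu_2\delta_l(n-2)-\mu_lR(n-1).
\end{gathered} \tag{4.5}$$

Let $v(n):=d_l(n+1)-\kappa R(n)$ for $n\ge0$. By (3.7), $v(0)=v(1)$. Suppose that $v$ has a positive maximum, attained at some $n\ge1$. Then $d_l(n+1)>\kappa R(n)\ge R(n)$, so $H(n+1,l)=0$. By (4.5),

$$Ld_l(n+1)>\mu_2[\kappa R(n)+\delta_l(n-1)]\ge\kappa LR(n).$$

The last inequality follows from (4.3) and (4.4) if $n\le a$, and from $LR(n)=0$ if $n>a$. Thus $Lv(n)>0$, which is impossible at a maximum. Hence

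$$d_l(n+1)\le\kappa R(n),\qquad n\ge1.$$

In particular, $d_l(n)=0$ for $n>a$.

Furthermore, $R(1)\le z_1R(0)=z_1[R(1)+\gamma(0)]$, so

$$(1-z_1)d_l(2)\le(1-z_1)\kappa R(1)\le z_1\delta_l(0).$$

By (3.7), this says that $d_l(2)\le z_1d_l(1)$.

*Step 3.* Let $u(n):=z_1^{-n}d_l(n)$ for $n\ge1$, and suppose that $u$ is not nonincreasing. Let $n_0$ be the first index with $u(n_0)<u(n_0+1)$. By Step 2, $n_0\ge2$. Let $n_1>n_0$ maximize $u$ on $\{n\ge n_0\}$. By (3.8),

$$Ld_l(n_0)>0\ge Ld_l(n_1).$$

Since $d_l(n_1)>0$, we have $n_1\le a$ and $H(n_1,l)=0$. So (4.5) gives $q(n_1)\le0$.

We claim that $q(n_0)\ge0$. If $H(n_0,2l)=0$, this follows from (4.5). Otherwise, take $Y'$ as in (3.4) for $(n_0,2l)$, and put $p:=|Y'|-2\ge1$. Apply (3.6) with $Y=2l$. Here $D(n_0)=0$, so both $LD(n_0)$ and the term with $k=2$ are nonnegative. By (a), the term with $k=l$ is

$$\mu_l[r_{Y'-l}(n_0-1)-R(n_0-1)]\ge p\mu_lR(n_0-1).$$

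Each of the $p$ brackets in the last sum of (3.6) is at most

$$V(n_0,2l)-V(n_0-1,l)=d_l(n_0)+\delta_l(n_0-2).$$

The left side of (3.6) is nonpositive. Hence $\mu_lR(n_0-1)\le\mu_2[d_l(n_0)+\delta_l(n_0-2)]$, which proves the claim.

For $2\le n\le a$, the sequence $z_1^{-n}\delta_l(n-2)$ is nondecreasing by Lemma 3.4(c), and $z_1^{-n}R(n-1)$ is nonincreasing by Lemma 3.3(c). Together with $u(n_1)>u(n_0)$, this gives

$$z_1^{-n_1}q(n_1)>z_1^{-n_0}q(n_0)\ge0,$$

a contradiction. □

Let $b:=\min\{n\ge2:d_2(n)=0\}$. Since $d_2\ge R$, we have $b\ge a$. We need to extend Lemma 3.4(c) up to this level.

LEMMA 4.1. *For $l\ge3$ and $3\le n\le\max\{a+1,b-1\}$,*

$$\Delta(n,2l)\ge z_2\Delta(n-1,2l).$$

PROOF. For $n\le a+1$ this is Lemma 3.4(c), so assume that $b\ge a+3$. We first show that

$$\Delta(m,2l)\ge\gamma(m-1)\qquad\text{for }a<m\le b. \tag{4.6}$$

Consider $Z(n,Y):=V(n+1,Y+l)-V(n,Y)-1/\mu_l\ge0$ on the pairs with $Y\in\{\emptyset,\{2\}\}$ and $|Y|\le n\le m$. We claim that $(m,2)$ is a maximizer. This is trivial if the maximum is zero.

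Otherwise, note that $Z(n,\emptyset)\le Z(n,2)$ for $n\ge a$, because $V(n,\emptyset)=V(n,2)$ there. So some maximizer $(n,Y)$ has $Y=2$ or $n<a$. If $n<m$, then $H(n,Y)=0$ by (3.5), and

$$\begin{aligned}
0\le{}&H(n+1,Y+l)-H(n,Y)\\
={}&\lambda[Z(n+1,Y)-Z(n,Y)]+\mu_1\mathbf 1_{\{n>|Y|\}}[Z(n-1,Y)-Z(n,Y)]\\
&+\sum_{k\in Y}\mu_k[Z(n-1,Y-k)-Z(n,Y)]-\mu_lZ(n,Y)<0.
\end{aligned}$$

This contradiction proves the claim. In particular, $Z(m-1,2)\le Z(m,2)$, which is (4.6).

For $a<m<b$, the equation $H(m,2)=0$ reads

$$\lambda\gamma(m)=g-m+M_2\gamma(m-1). \tag{4.7}$$

By (4.6) with $l=3$,

$$\gamma(b-1)=V(b,23)-V(b-1,2)\ge\Delta(b-1,23)\ge\gamma(b-2).$$

Also, $\lambda\nabla\gamma(m+1)=M_2\nabla\gamma(m)-1$ for $a<m\le b-2$. Backward induction gives $\nabla\gamma(m)\ge0$ for $a<m<b$.

Finally, let $a<m\le b-2$. Using $H(m+1,2l)\ge0$ and Lemma 3.1, and then (4.7) and (4.6), we get

$$\begin{aligned}
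\lambda\Delta(m+1,2l)&\ge g-m+M_2\Delta(m,2l)\\
&\ge\lambda\gamma(m-1)+M_2[\Delta(m,2l)-\gamma(m-1)]\\
&\ge\min\{\lambda,M_2\}\,\Delta(m,2l).\qquad\square
\end{aligned}$$

For $Y\subsetneq F$, define $T_Y:=\min\{n>|Y|:d_Y(n)=0\}$. These numbers are finite by Lemma 3.3(a). In particular, $T_\emptyset=a$ and $T_2=b$.

THEOREM 4.2. *Let $\mu_1\ge\cdots\ge\mu_K>0$ and $0<\lambda<M_K$ be arbitrary.*

(a) *For every $K\ge3$ and every $Y$ with $|Y|\le1$, we have $d_Y(n)=0$ for all $n\ge T_Y$.*

(b) *If $K\le4$, the same holds for every $Y\subsetneq F$.*

(c) *If $K\le4$, the threshold policy with thresholds $T_Y$ is average optimal among all policies.*

PROOF. (a) This follows from Lemma 3.3(c) and Theorem 4.1(b), (c).

(b) Only the case $K=4$, $|Y|=2$ remains. Let $j:=j(Y)$, so that $Y+j=F$, and put

$$\Gamma(n):=\sum_{k\in Y}\mu_kd_{Y-k}(n),\qquad n\ge2.$$

For $k\in Y$ and $n\ge2$ we have

$$d_{Y-k}(n)\le V(n,F-k)-V(n,Y-k)\le d_{Y-k}(n)+d_Y(n). \tag{4.8}$$

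Indeed, if $j<k$, then $j(Y-k)=j$ and the left inequality is an equality. If $k<j$, then $j(Y-k)=k$, and (4.8) says that $V(n,Y)\le V(n,F-k)\le V(n,F)$. This holds by Lemma 3.1.

Suppose that $d_Y$ is positive somewhere above $n_0:=T_Y$. Let $n_1>n_0$ maximize $d_Y$ on $\{n\ge n_0\}$. We apply (3.6) with $Y'=F$ at both levels, recalling that $H(\cdot,F)=0$.

At $n_0$ we have $d_Y(n_0)=0$, $Ld_Y(n_0)\ge0$ and $H(n_0,Y)\ge0$. The left inequality in (4.8) gives

$$\Gamma(n_0-1)\le\mu_j\Delta(n_0-1,Y). \tag{4.9}$$

At $n_1$ we have $H(n_1,Y)=0$, $Ld_Y(n_1)\le0$ and $d_Y(n_1-1)\le d_Y(n_1)$. The right inequality in (4.8) gives

$$\Gamma(n_1-1)\ge\mu_j[d_Y(n_1)+\Delta(n_1-1,Y)]>\mu_j\Delta(n_1-1,Y). \tag{4.10}$$

Let $z:=z_1$ if $Y=34$, and $z:=z_2$ if $2\in Y$. Since $z_1\le z_2$, Theorem 4.1 shows that $\Gamma(n)\le z\Gamma(n-1)$ for $n\ge3$.

By (4.10), $\Gamma(n_1-1)>0$. Hence $n_1-1\le a$ if $Y=34$, and $n_1-1\le\max\{a,b-1\}$ if $2\in Y$. Lemma 3.4(c) in the first case, and Lemma 4.1 in the second, now give

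$$\Delta(n,Y)\ge z\Delta(n-1,Y)>0\qquad\text{for }3\le n\le n_1-1.$$

So $\Gamma(n)/\Delta(n,Y)$ is nonincreasing on $\{2,\dots,n_1-1\}$. This contradicts (4.9) and (4.10).

(c) By (b) and Lemma 3.1(c), no assignment made by the threshold policy changes $V$. By (3.5), the inequality (3.1) is an equality at every state where the policy stops assigning. The function $V$ has quadratic growth, and $N_t$ is bounded by its initial value plus a Poisson process. The Dynkin formula therefore applies and gives

$$E_s\int_0^TN_t\,dt=gT+V(s)-E_sV(X_T)\le gT+V(s),$$

where $X_T$ is the state at time $T$. The average cost is thus at most $g$, and Lemma 3.1(a) completes the proof. □

REMARK 4.1. (a) For $Y=23$, Theorem 4.1(a) reads $V(n,23)+V(n,\emptyset)\ge2V(n,2)$. For two identical slow servers this is the convexity at fixed population introduced in [13], where it is also used to order the thresholds. Here it holds for any number of servers and any rates, and its proof uses no supermodularity.

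(b) When $\lambda>\mu_1$, we have not shown that $\Delta(\cdot,Y)$ is nondecreasing. The last step of the proof needs only that the *same* factor $z$ bounds the successive ratios of $\Gamma$ from above and those of $\Delta(\cdot,Y)$ from below.

**5. Examples.** The proofs also give information about the size and order of the thresholds.

EXAMPLE 5.1 (Four servers). The optimal policy is described by seven numbers. Lemma 3.1(c) gives $d_3\le d_2$ and $d_{34}\le d_{24}\le d_{23}$. Step 2 in the proof of Theorem 4.1(a) gives $d_{23}=E_1\ge R$. Together with Theorem 4.1, these inequalities yield

$$T_\emptyset\le T_3\le\min\{T_2,\,T_\emptyset+1\},\qquad T_4\le T_\emptyset+1,$$

$$T_{34}\le T_{24}\le T_{23},\qquad T_\emptyset\le T_{23}.$$

EXAMPLE 5.2 (Any number of servers). For every $K$, Theorem 4.1 gives $T_l\le T_\emptyset+1$ for $l\ge3$, and $T_3\ge T_\emptyset$. Thus one busy slower server never raises the queue length at which server 2 is used. If that server is server 3, it lowers this queue length by at most one. This limits the dependence on slower servers found by Weber [14].

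If $\lambda<\mu_1$, the proof of Lemma 3.4(b) gives

$$1/\mu_2\le\gamma(a-1)\le a\gamma(0)\le a/(\mu_1-\lambda),$$

so $T_\emptyset\ge(\mu_1-\lambda)/\mu_2$. For instance, take $\lambda=1$ and service rates $(16,3,2,1)$. When only server 1 is busy, the optimal threshold policy then leaves all three slow servers idle until at least four jobs are waiting.

**6. Concluding remarks.** We have proved the average optimality of a threshold policy for four servers with arbitrary rates. For any number of servers, we have proved the threshold property in states with at most one busy slow server.

The restriction $K\le4$ enters only in Theorem 4.2(b), and it does so in two ways. First, (4.9) uses the fact that no further assignment is possible after server $j$ is filled. Second, $\Gamma$ involves only the losses for sets with one busy slow server. For five servers, this approach would require a version of (4.9) for several simultaneous assignments, and a version of Theorem 4.1 for two busy slow servers. We have proved neither. We have also not treated the discounted criterion.
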